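# The Chapman–Jouguet hypothesis for curved detonation fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** A combustible gas at rest is ignited on the surface of a smooth rigid body in $\mathbb R^d$, $d\ge2$. If the surface has positive mean curvature, we prove that the resulting free boundary problem for the full Euler equations has exactly one solution for a short time, and that its front moves at the Chapman–Jouguet speed. Uniqueness holds among bounded entropy solutions whose fronts may be overdriven. If the mean curvature is negative somewhere, no such solution has a Chapman–Jouguet front. No symmetry, analyticity or closeness to a planar wave is assumed. The construction gives curved sonic fronts with an attached rarefaction fan for general symmetrizable hyperbolic systems.

## 1. Introduction

The jump conditions do not determine the speed of a detonation. They only give a lower bound $D$. The Chapman–Jouguet (CJ) hypothesis says that an unsupported detonation travels at exactly this speed [4, 14]. A CJ front is characteristic for the gas behind it, so the theory of multidimensional shock fronts does not apply.

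### 1.1 The problem

Let $K\subset\mathbb R^d$ be a compact body with smooth boundary $M$. In a collar $|r|\le r_0$ of $M$, let $r$ be the signed distance to $M$, positive outside $K$, and let $y\in M$ be the nearest point. Put $n=\nabla r$ and $H=\Delta r$. Thus $H$ is the sum of the principal curvatures of the level sets of $r$, and $H>0$ for a ball.

The burnt gas has density $\rho$, velocity $u$ and temperature $\theta$. For a fixed $\gamma>1$,
$$p=\rho\theta,\qquad E=\rho\Big(\frac{|u|^2}2+\frac{\theta}{\gamma-1}\Big),\qquad c^2=\gamma\theta,\qquad s=\frac{\log\theta}{\gamma-1}-\log\rho+\text{const}.$$
The unburnt gas is at rest with constant $\rho_0,p_0>0$. Its specific energy is $e_0=p_0/((\gamma-1)\rho_0)+q$, where $q>0$ is the heat release.

Behind a front with unit normal $\nu$ and speed $\sigma>0$, the jump conditions are $u=w\nu$ and
$$\rho(\sigma-w)=\rho_0\sigma,\qquad p=p_0+\rho_0\sigma w,\qquad E(\sigma-w)-pw=\rho_0\sigma e_0. \tag{1.1}$$
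Detonations are the solutions with $w>0$. Put $c_0^2=\gamma p_0/\rho_0$ and $u_J=\sqrt{2(\gamma-1)q/(\gamma+1)}$. Elimination gives
$$\sigma-\frac{c_0^2}{\sigma}=\frac{\gamma+1}2\Big(w+\frac{u_J^2}{w}\Big),\qquad c^2-(\sigma-w)^2=\frac{\gamma+1}2(\sigma-w)\Big(w-\frac{u_J^2}w\Big). \tag{1.2}$$
So $\sigma$, and the temperature $\theta_+$ and entropy $s_+$ behind the front, are smooth functions of $w$. Differentiating (1.1) gives the classical identity
$$\theta_+s_+'=w^2\sigma'/\sigma. \tag{1.3}$$

Both $\sigma$ and $s_+$ are minimal at $w=u_J$. This is the CJ state, marked by the index $J$. We set $D=\sigma(u_J)$ and normalize $s_J=0$. By (1.2),
$$D=u_J+c_J,\qquad c_J>\gamma u_J .$$
The Lax condition $\sigma-w\le c$ is equivalent to $w\ge u_J$. We impose it, which excludes weak detonations as usual. Each speed $\sigma\ge D$ then determines $w$ and $s_+$. The front is *overdriven* where $\sigma>D$.

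**Definition.** An *admissible solution* on $[0,T]$ consists of a front and a flow with the following properties.

1. The front is $\Gamma_t=\{r=R(t,y)\}$, where $R\in C^1([0,T]\times M)$, $\sup_t\|R(t)\|_{C^4(M)}<\infty$, $R(0,\cdot)=0$ and $R<r_0$. Its normal speed satisfies $\sigma\ge D$.
2. On $\Omega_t=\{0<r<R(t,y)\}$, the functions $u,\rho^{\pm1},\theta^{\pm1}$ are measurable and uniformly bounded.
3. The following relations hold, after integration from $0$ to almost every $t$, for all $C^1$ test functions $\varphi$ and $\Psi$ with $\Psi\cdot n=0$ on $M$:

$$\begin{aligned}
\tfrac{d}{dt}\int_{\Omega_t}\rho\varphi&=\int_{\Omega_t}\rho(\varphi_t+u\cdot\nabla\varphi)+\int_{\Gamma_t}\rho_0\sigma\varphi,\\
\tfrac{d}{dt}\int_{\Omega_t}\rho u\cdot\Psi&=\int_{\Omega_t}\big(\rho u\cdot\Psi_t+(\rho u\otimes u+pI):\nabla\Psi\big)-\int_{\Gamma_t}p_0\nu\cdot\Psi,\\
\tfrac{d}{dt}\int_{\Omega_t}E\varphi&=\int_{\Omega_t}\big(E\varphi_t+(E+p)u\cdot\nabla\varphi\big)+\int_{\Gamma_t}\rho_0\sigma e_0\varphi,\\
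\tfrac{d}{dt}\int_{\Omega_t}\rho\chi(s)\varphi&\ge\int_{\Omega_t}\rho\chi(s)(\varphi_t+u\cdot\nabla\varphi)+\int_{\Gamma_t}\rho_0\sigma\chi(s_+)\varphi .
\end{aligned}\tag{1.4}$$

In the last line $\varphi\ge0$, and $\chi(s)$ is either $s$ or $\min(s,0)$.

These are the Euler equations and entropy inequalities, with a slip wall and with the fluxes (1.1) through the front. The flow may contain shocks and vortex sheets. Taking $\varphi=1$ and $\chi=\min(s,0)$ gives the minimum entropy principle (cf. [21])
$$s\ge0. \tag{1.5}$$

### 1.2 Results

**Theorem 1.** *Suppose $H>0$ on $M$. There is $T>0$ with the following properties.*

**(a)** *There is an admissible solution on $[0,T]$ with $R=Dt$ and $s=0$, continuous in the burnt region for $t>0$. Two smooth characteristic surfaces $r=\psi_i(t,y)$, with*
$$\psi_1=Dt-\tfrac{\gamma+1}{8}u_Jc_JH\,t^2+O(t^3),\qquad \psi_2=\big(c_J-\tfrac{\gamma-1}2u_J\big)t+O(t^2),$$
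*divide the flow into three zones.*

- *In $\psi_1\le r\le Dt$, it is a smooth function of $(\sqrt{Dt-r},t,y)$, and*
$$u=\Big(u_J-\sqrt{\tfrac{2}{\gamma+1}u_Jc_JH\,(Dt-r)}\Big)n+O(Dt-r).$$
- *In $\psi_2\le r\le\psi_1$, it is a smooth function of $(t,r/t,y)$.*
- *In $0\le r\le\psi_2$, it is a smooth function of $(t,r,y)$.*

**(b)** *Every admissible solution on $[0,T']$, $T'\le T$, coincides with this one. In particular, its front is a CJ front.*

**Theorem 2.** *If an admissible solution has $R=Dt$ on an open subset of $(0,T)\times M$, then $H\ge0$ on the corresponding part of the front. Hence, if $H(y_0)<0$ at some $y_0\in M$, every admissible solution is overdriven at points arbitrarily close to $(0,y_0)$.*

Theorem 3, in Section 3, constructs the first two zones for general systems. We do not treat the borderline case $\min_MH=0$, large times, or the existence of the overdriven flow when $H<0$ somewhere.

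### 1.3 Previous work and method

Zel'dovich [23] and Taylor [22] found the planar and spherical self-similar CJ waves. The square-root singularity behind a curved CJ front, and the sign condition that its expansion requires, are classical. They have also been studied by power series methods for analytic data; see Kulikovskii [10]. I claim no novelty for the formal expansion.

Without symmetry or analyticity, Majda [16] constructed noncharacteristic shocks, and Costanzino, Jenssen, Lyng and Williams [3] constructed curved *strong* detonations. Centered rarefaction waves were constructed by Alinhac [1] and by Luo and Yu [15]. Jia and Luo [9] recently combined them with noncharacteristic shocks, vortex sheets and vacuum. None of these results allows a sonic front. Curved sonic shocks were constructed by Lai [11, 12] and by Lai and Sheng [13] for nonconvex gases, in two independent variables.

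To my knowledge, Theorem 1(a) is the first construction of a multidimensional CJ detonation flow without symmetry or analyticity. Theorem 1(b) appears to be the first proof of the CJ hypothesis in a class of multidimensional weak solutions with a free front. Theorem 2 extends the formal sign condition to that class.

The starting point is the treatment of post-sonic shocks in [13]. Such a front is determined by the upstream flow alone. It is an envelope of downstream characteristics, so the downstream flow solves a singular Cauchy problem. A structural sign condition decides whether this problem is solvable, and a change of variables unfolds the singularity. In [13] that change is the hodograph map. Here we use the square root of the distance to the front, together with energy estimates in which that distance plays the role of time.

For uniqueness we use the relative entropy method of Dafermos and DiPerna [5, 6], with the favourable sign in rarefaction waves found in [2, 7]. The new step concerns the free front. We add the $L^{3/2}$ energy of its displacement to the relative entropy, and we continue the reference flow beyond its own front by a square root.

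Throughout, a function is *flat* on a set if it is smooth and vanishes there to infinite order. Repeated indices $j$ are summed.

## 2. Removing a flat error

Let $Y$ be a closed manifold, and let $X_j$ be finitely many vector fields spanning its tangent spaces. Fix $\beta\in\{0,\frac12\}$ and consider
$$\mathcal P(U)=A\,\partial_\tau U+A^jX_jU+\tau^{\beta-1}F .$$
The symmetric matrices $A,A^j$ and the vector $F$ are smooth in $(\tau,y,U)$ up to $\tau=0$.

**Lemma 2.1.** *Let $U_a$ be smooth on $(0,\tau_0]\times Y$, with graph in a compact subset of the domain of the coefficients. Suppose that each derivative of $U_a$ is bounded by a power of $1/\tau$, and that*
$$A(U_a)\ge C^{-1}\tau^\beta,\qquad|\partial_\tau U_a|\le C\tau^{\beta-1},\qquad|X_jU_a|\le C\tau^{2\beta-1}.$$
*If $f$ is flat at $\tau=0$, there are $\tau_1>0$ and $v$, flat at $\tau=0$, such that $\mathcal P(U_a+v)=\mathcal P(U_a)+f$ on $(0,\tau_1]\times Y$.*

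*Proof.* With coefficients evaluated at $U_a+v$, the equation reads
$$A\,\partial_\tau v+A^jX_jv=f+J(\tau,y,v),\qquad J(\tau,y,0)=0,\quad|D_vJ|\le C\tau^{\beta-1}. \tag{2.1}$$
Solve it with $v=0$ at $\tau=\epsilon>0$. By the classical theory of symmetric hyperbolic systems, a smooth solution exists as long as it stays bounded in $C^1$ and in a compact set of states where $A>0$. All constants below are independent of $\epsilon$.

Fix an integer $m>1+\frac12\dim Y$. Work on an interval $[\epsilon,\tau']\subset(0,\tau_1]$ on which
$$\|v(\tau)\|_{C^m}\le\tau. \tag{2.2}$$
For small $\tau_1$ we then have $A\ge\tau^\beta/(2C)$, and (2.1) bounds $\partial_\tau v$. Hence the total derivatives of the coefficients satisfy
$$\partial_\tau A=O(\tau^{\beta-1}),\qquad X_iA,\ X_iA^j=O(\tau^{2\beta-1}).$$

Write (2.1) as $\partial_\tau v+G^jX_jv=g$, where $G^j=A^{-1}A^j$ and $g=A^{-1}(f+J)$. Apply a product $X^\alpha$ of $k\le2m$ vector fields and multiply by $A$. Apart from $A\partial_\tau X^\alpha v+A^jX_jX^\alpha v$, two kinds of terms arise.

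The first kind contains a derivative of $v$ of order $k$. Its coefficient is bounded by a multiple of
$$|A^j|+|A\,X_iG^j|+|A\,D_vG^j|\,|X_jv|+|A\,D_vg|=O(\tau^{\beta-1}).$$
For the second summand, use $A\,X_iG^j=X_iA^j-(X_iA)A^{-1}A^j$. For the last two, use (2.2), $|A^{-1}|\le C\tau^{-\beta}$ and the flatness of $f$.

The remaining terms contain derivatives of $v$ of order at most $k-1$, with coefficients bounded by powers of $1/\tau$. In each product the orders add up to at most $k+1$, so at most one factor has order above $m$. These terms are therefore bounded in $L^2$ by $C\tau^{-N}(\|v\|_{H^{k-1}}+\|f\|_{C^k})$ for some $N$. For $k=0$ only $f$ remains.

Put $\mathcal E_k=\sum_{|\alpha|\le k}\int_Y\langle AX^\alpha v,X^\alpha v\rangle$ and $\mathcal E_{-1}=0$. Since $\tau^{\beta-1}I\le C\tau^{-1}A$, integration by parts gives
$$\mathcal E_k'\le C_k\tau^{-1}\mathcal E_k+C_k\tau^{-N_k}\big(\mathcal E_{k-1}+\|f\|_{C^k}^2\big),\qquad\mathcal E_k(\epsilon)=0 .$$
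Multiply by $\tau^{-C_k}$ and integrate. Since $f$ is flat, induction on $k$ gives $\mathcal E_k\le C_{k,l}\tau^l$ for all $l$ and all $k\le2m$. By Sobolev embedding, $\|v\|_{C^{m+1}}\le C_l\tau^l$ for all $l$.

For small $\tau_1$ this improves (2.2), so $v$ exists on $[\epsilon,\tau_1]$. It also allows the estimates to be repeated on the same interval with $m+1$ in place of $m$, and so on. Derivatives in $\tau$ are estimated from the equation. The Arzelà–Ascoli theorem gives the desired solution as $\epsilon\to0$. ∎

## 3. Sonic fronts for general systems

Let $M$ be a closed manifold with spanning vector fields $X_j$. For small $(t,x)\in\mathbb R^2$ and $y\in M$, consider
$$LU:=\partial_tU+N\,\partial_xU+B^jX_jU=0, \tag{3.1}$$
with coefficients smooth in $(t,x,y,U)$. For all states under consideration, assume:

- there is a smooth symmetric $S>0$ such that $SN$ and $SB^j$ are symmetric;
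- the largest eigenvalue $\lambda$ of $N$ is simple and genuinely nonlinear.

Normalize its right and left eigenvectors by $D_U\lambda\cdot\mathbf e=1$ and $\ell\,\mathbf e=1$. Writing $N'$ for $D_UN$, we have $\ell N'[\mathbf e]\mathbf e=1$.

Smooth data $U^0(t,y)$ on $x=0$ are called *sonic* if $\lambda(t,0,y,U^0)=0$. Their *defect* is
$$\kappa=\ell\,(\partial_tU^0+B^jX_jU^0).$$
Sonic data that are the trace of a $C^1$ solution have zero defect, as one sees by applying $\ell$ to (3.1).

For data on a surface $x=\psi(t,y)$ with $\psi(0,\cdot)=0$, we use the same terms after replacing $x$ by $x-\psi$. This preserves the assumptions for small $t$. The sonic condition becomes
$$\psi_t=\Lambda(t,\psi,y,U^0,d_y\psi), \tag{3.2}$$
where $\Lambda(t,x,y,U,\zeta)$ is the largest eigenvalue of $N-\zeta(X_j)B^j$. It is smooth for small $\zeta$.

**Theorem 3.** *Let $U^0$ be sonic data on $x=0$.*

**(a)** *Suppose $\kappa>0$. For small $|t|$ and small $x<0$, (3.1) has a solution $U=W(\sqrt{-x},t,y)$, where $W$ is smooth and*
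$$W(z,t,y)=U^0-\sqrt{2\kappa}\,z\,\mathbf e+O(z^2).$$
*There is a smooth function $Z(t,y)=t\sqrt{\kappa/2}+O(t^2)$, $t\ge0$, such that the trace of $U$ on $x=-Z^2$ is smooth and sonic, with zero defect.*

**(b)** *Suppose $\kappa\equiv0$ for $t\ge0$. Let $V_0(\xi,y)$ solve $\partial_\xi V_0=\mathbf e(0,0,y,V_0)$, $V_0(0,y)=U^0(0,y)$, for $\xi_1\le\xi\le0$. For small $t>0$ and $\xi_1t\le x\le0$, (3.1) has a solution $U=V(t,x/t,y)$, where $V$ is smooth, $V|_{t=0}=V_0$ and $V|_{\xi=0}=U^0$.*

Applying (b) on the surface produced in (a) attaches a centered fan to any sonic front with positive defect. Part (b) is a version of Alinhac's theorem [1] with characteristic data. We include a proof in the form that we need.

### 3.1 Proof of Theorem 3(a)

With $x=-z^2$, equation (3.1) becomes
$$N\,\partial_zW=2z(\partial_tW+B^jX_jW).$$
Insert $W=\sum_k z^kW_k(t,y)$ with $W_0=U^0$. Evaluate $N,N',\mathbf e,\ell$ at $(t,0,y,U^0)$. The coefficients of $z^0$, $z^1$ and $z^k$, $k\ge2$, give
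$$NW_1=0,\qquad 2NW_2+N'[W_1]W_1=2(\partial_tU^0+B^jX_jU^0),$$
$$(k+1)NW_{k+1}+kN'[W_1]W_k+N'[W_k]W_1=F_k,$$
where $F_k$ depends only on $W_0,\dots,W_{k-1}$.

The kernel of $N$ is $\mathbb R\mathbf e$ and its range is $\ker\ell$. Take $W_1=-\sqrt{2\kappa}\,\mathbf e$. The second equation is then solvable and determines $W_2$ modulo $\mathbf e$. For $k\ge2$, adding $a\mathbf e$ to $W_k$ changes the $\ell$-component of the last equation by $-(k+1)\sqrt{2\kappa}\,a$. So a unique smooth $a$ makes that equation solvable, and $W_{k+1}$ is then determined modulo $\mathbf e$.

By Borel's lemma there is a smooth $W_a$ with this Taylor series. Put $\tau=-x$ and $U_a=W_a(\sqrt\tau,t,y)$. Then $LU_a$ is flat at $\tau=0$. In $SL$ the coefficient of $\partial_\tau$ is $-SN$. At $U_a$ it satisfies
$$-SN\ge-\lambda S,\qquad-\lambda=\sqrt{2\kappa\tau}+O(\tau).$$
Also $\partial_\tau U_a=O(\tau^{-1/2})$, and the derivatives of $U_a$ in $(t,y)$ are bounded.

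Replace $t$ in the coefficients and in $U_a$ by a small smooth periodic function $\vartheta(t)$ that equals $t$ near $0$. Let $\chi(t)$ equal $1$ near $0$ and be supported where $\vartheta(t)=t$. Apply Lemma 2.1 to $\mathcal P=SL$, with $Y=\mathbb T\times M$, $\beta=\frac12$ and $f=-\chi\,\mathcal P(U_a)$. Then $W=W_a+v(z^2,t,y)$ is the required solution for small $|t|$.

Extend $W$ smoothly to $z<0$. For $\psi=-Z^2$, condition (3.2) reads
$$-2ZZ_t=\Lambda\big(t,-Z^2,y,W(Z,t,y),-2Z\,d_yZ\big).$$
The right side vanishes when $Z=0$. It therefore equals $Z\,\Lambda_1(t,y,Z,d_yZ)$, where $\Lambda_1$ is smooth and $\Lambda_1(0,y,0,0)=-\sqrt{2\kappa}$.

The regular Hamilton–Jacobi problem $Z_t=-\frac12\Lambda_1$, $Z(0,\cdot)=0$, has a smooth local solution with the stated expansion. The trace $W(Z,t,y)$ is smooth and sonic. For $t>0$ the solution is smooth near the surface, so the defect vanishes. By continuity it also vanishes at $t=0$. ∎

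### 3.2 Taylor series along a characteristic surface

We use two forms of (3.1):
$$\mathcal R_i(V)=t^i(\partial_tV+B^jX_jV)+(N-i\xi)\,\partial_\xi V,\qquad x=t^i\xi,\quad i\in\{0,1\}.$$

**Lemma 3.1.** *Let $U^0$ be sonic with zero defect. Let $V$ be smooth, with $V|_{\xi=0}=U^0$ and with $\mathcal R_i(V)$ flat on $\{t=\xi=0\}$. On a short interval $0\le t\le T$, one can add to $V$ a function that is flat at $t=0$ and zero at $\xi=0$, so that $\mathcal R_i(V)$ becomes flat on $\{\xi=0\}$.*

*Proof.* We add terms $\xi^mQ_m(t,y)$, $m\ge1$, with $Q_m$ flat at $t=0$. All Taylor coefficients of $\mathcal R_i(V)$ in $\xi$ then stay flat at $t=0$. Evaluate $N,\mathbf e,\ell$ at $(t,0,y,U^0)$.

Suppose $\mathcal R_i(V)=\xi^{m-1}G+O(\xi^m)$ with $\ell G=0$. For $m=1$ this holds because $\kappa=0$. Put $Q_m=Q+a\mathbf e$, where $\ell Q=0$ and $mNQ=-G$. This removes the coefficient of $\xi^{m-1}$.

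The $\ell$-component of the next coefficient vanishes exactly when $a$ solves a scalar equation
$$t^i\big(\partial_ta+(\ell B^j\mathbf e)X_ja\big)+g_1a+g_2a^2=g_0 .$$
Here the coefficients are smooth, $g_0$ is flat at $t=0$, and $g_2=0$ unless $m=1$. Lemma 2.1, with $\beta=0$ and $U_a=0$, gives a flat solution for a short time. The case $m=1$ fixes $T$. For $m\ge2$ the equation is linear, so its solution extends to $[0,T]$.

Finally, sum the series by Borel's construction. It converges in $C^\infty$, so the sum is flat at $t=0$. ∎

### 3.3 Proof of Theorem 3(b)

*Step 1: the series in $t$.* Extend $V_0$ to an open interval $I\supset[\xi_1,0]$. Along it $\lambda=\xi$, so $\mathcal R_1(V_0)=O(t)$. For $V=\sum_k t^kV_k(\xi,y)$, the coefficient of $t^k$ gives
$$\mathcal L_kV_k:=(N-\xi)\partial_\xi V_k+kV_k+N'[V_k]\mathbf e=F_k .$$
The coefficients are evaluated at $(0,0,y,V_0)$, and $F_k$ depends only on earlier terms.

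Differentiating $(N-\xi)\mathbf e=0$ in $\xi$ shows that $\mathcal L_k(a\mathbf e)=(k+1)a\mathbf e$ for every function $a$. Let $\Pi=I-\mathbf e\ell$. Since $N-\xi$ is invertible on $\ker\ell$, the equation $\Pi\mathcal L_kQ=\Pi F_k$ is a regular linear ODE for $Q\in\ker\ell$. Solve it with $Q(0,y)=\Pi U^0_k(y)$, where $U^0_k$ is the $k$th Taylor coefficient of $U^0$. Then
$$V_k=Q+\tfrac1{k+1}\,\ell(F_k-\mathcal L_kQ)\,\mathbf e$$
solves $\mathcal L_kV_k=F_k$.

We claim that $V_k(0,y)=U^0_k$. By induction, the partial sum up to order $k$ satisfies $V|_{\xi=0}=U^0+\alpha t^k\mathbf e+O(t^{k+1})$ for some $\alpha(y)$. At $\xi=0$, apply $\ell(t,0,y,U^0)$ to $\mathcal R_1(V)=O(t^{k+1})$. This gives
$$t\kappa+k\alpha t^k+\alpha t^k\,\ell N'[\mathbf e]\mathbf e=O(t^{k+1}).$$
Hence $(k+1)\alpha=0$, as claimed.

Use Borel's lemma, correct the value at $\xi=0$ by a flat function of $(t,y)$, and apply Lemma 3.1. We obtain a smooth $V_a$ with the required initial and boundary values, such that $\mathcal R_1(V_a)$ is flat both at $t=0$ and at $\xi=0$.

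*Step 2: the exact solution.* We reduce the characteristic problem to a Cauchy problem, following Rendall [18]. Choose $\Theta\in C_c^\infty(\mathbb R)$ with values in $I$ and with $\Theta(\xi)=\xi$ near $[\xi_1,0]$. Put $U_a=V_a(t,\Theta(x/t),y)$. Its first derivatives are $O(1/t)$, and it equals $U^0$ for $|x|\ge Ct$. After making the coefficients periodic in $x$ as in §3.1, we may regard $x$ as a point of a circle.

Let $\chi(\xi)$ equal $1$ on $[\xi_1,0]$ and be supported where $\Theta(\xi)=\xi$. With $\mathcal P=SL$, put
$$f=-\mathbf 1_{x<0}\,\chi(x/t)\,\mathcal P(U_a).$$
By Step 1, $f$ is smooth and flat at $t=0$. Lemma 2.1, with $\tau=t$ and $\beta=0$, gives a flat $v$ such that $\mathcal P(U_a+v)=\mathcal P(U_a)+f$. So $U_a+v$ solves (3.1) for $\xi_1t\le x\le0$.

It remains to show that $v=0$ on $x=0$. For $x\ge0$, with coefficients evaluated at $U_a$,
$$S(\partial_tv+N\partial_xv+B^jX_jv)=O(|v|/t).$$
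Let $\mathcal E(t)$ be the integral of $\langle Sv,v\rangle$ over $\{0<x<x_0-C_0t\}$, with $x_0$ small and $C_0$ large. The boundary term at $x=0$ is $\int\langle SNv,v\rangle$, which is nonpositive because $\lambda=0$ there. The other boundary term is nonpositive by the choice of $C_0$. Thus $\mathcal E'\le C\mathcal E/t$, and flatness gives $\mathcal E=0$. Take $V=V_a+v(t,t\xi,y)$. ∎

## 4. Proof of Theorem 1(a)

For $s=0$, put $b=2c/(\gamma-1)$ and $U=(b,u)$. The Euler equations become the symmetric system
$$b_t+u\cdot\nabla b+c\operatorname{div}u=0,\qquad u_t+u\cdot\nabla u+c\nabla b=0. \tag{4.1}$$
In the coordinates $(t,r,y)$ it has the form (3.1), and we write it as $LU=0$. The coefficient $A(U,n)$ of $\partial_r$ has eigenvalues $u\cdot n$ and $u\cdot n\pm c$. For the largest one,
$$\mathbf e=\tfrac2{\gamma+1}(1,n),\qquad\ell=\tfrac{\gamma+1}4(1,n).$$

**The layer behind the front.** Take $x=r-Dt$ and $U^0=(b_J,u_Jn)$. These data are sonic because $D=u_J+c_J$. Since $(n\cdot\nabla)n=0$ and $\operatorname{div}n=H$, their defect is
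$$\kappa=\tfrac{\gamma+1}4\,c_Ju_J\,H|_{r=Dt},$$
which is positive for small $|t|$. Theorem 3(a) gives the first zone, with $\psi_1=Dt-Z^2$ and the stated expansions.

**The fan.** Now take $x=r-\psi_1$ and apply Theorem 3(b). Here $V_0=U^0+\xi\mathbf e$. At $\xi_*=-\frac{\gamma+1}2u_J$ this is the constant state $U_*$ with zero velocity and sound speed
$$c_*=c_J-\tfrac{\gamma-1}2u_J=D+\xi_*>0 .$$
Choose $\xi_1$ slightly below $\xi_*$. For a surface $x=t\,\omega(t,y)$, condition (3.2) is
$$\omega+t\omega_t=\Lambda\big(t,t\omega,y,V(t,\omega,y),t\,d_y\omega\big).$$
The right side equals $\omega$ when $t=0$. Subtracting $\omega$ and dividing by $t$ gives a regular Hamilton–Jacobi equation. Solve it with $\omega(0,\cdot)=\xi_*$ and put $\psi_2=\psi_1+t\omega=c_*t+O(t^2)$. The trace $U^\flat$ of the fan on $r=\psi_2$ is smooth and sonic, has zero defect, and equals $U_*$ at $t=0$.

**The zone next to the wall.** We need a solution in $0\le r\le\psi_2$ with $U=U^\flat$ on $r=\psi_2$ and $u\cdot n=0$ on $r=0$.

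First seek a formal solution $U_*+\sum_{k\ge1}P_k$, where $P_k$ is a homogeneous polynomial of degree $k$ in $(t,r)$ with coefficients smooth in $y$. With $A_*=A(U_*,n)$, the equation prescribes $(\partial_t+A_*\partial_r)P_k$ in terms of earlier terms. This is solvable, and we are free to add $(r-tA_*)^kQ(y)$ to $P_k$.

At order $t^k$, this addition changes the trace on $r=\psi_2$ by $(c_*-A_*)^kQ$, and the trace on $r=0$ by $(-A_*)^kQ$. The first matrix is invertible on $\ker\ell$ and annihilates $\mathbf e$. Choose the part of $Q$ in $\ker\ell$ so that the partial sum $U$ satisfies
$$U|_{r=\psi_2}=U^\flat+\alpha t^k\mathbf e+O(t^{k+1})$$
for some $\alpha(y)$. Then choose the $\mathbf e$-component of $Q$ so that $u\cdot n=O(t^{k+1})$ on the wall.

On $r=\psi_2$, apply the left null vector of the sonic data $U^\flat$ to $LU=O(t^k)$. Since the defect is zero, we get $k\alpha t^{k-1}=O(t^k)$. Hence $\alpha=0$, and the induction continues.

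Borel's lemma and Lemma 3.1 with $i=0$ now give a smooth $U_a$ such that:

- $U_a=U^\flat$ on $r=\psi_2$;
- $LU_a$ is flat on $r=\psi_2$;
- $u_a\cdot n|_{r=0}$ is flat at $t=0$.

Extend $U_a$ by a cutoff so that it equals $U_*$ away from $M$ and has positive sound speed. Outside $K$, consider
$$LU=\mathbf 1_{r>\psi_2}\,LU_a,\qquad U|_{t=0}=U_a|_{t=0},\qquad u\cdot n|_M=0 .$$
The source is smooth and compactly supported. The compatibility conditions hold to all orders, because $U_a$ satisfies the equation and the boundary condition to infinite order on $\{0\}\times M$.

We now use the standard existence theorem for the Euler equations with a slip wall [8, 19, 20]. It states that a smooth source and smooth data away from vacuum, compatible to all orders, give a solution that is smooth up to the wall for a short time. By finite propagation speed, we may work inside a large ball.

In $\{r>\psi_2\}$, the functions $U$ and $U_a$ solve the same equation with the same initial data. In the energy estimate for $U-U_a$, with coefficients evaluated at $U_a$, the boundary term is nonpositive because $U^\flat$ is sonic. So $U=U_a$ there. The restriction of $U$ to $0\le r\le\psi_2$ is the required solution.

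**Gluing.** The three pieces match continuously and form a bounded solution of (4.1). It lies in $W^{1,1}$ away from $t=0$ and takes the CJ values on $r=Dt$. Since $|\Omega_t|=O(t)$, integration by parts gives (1.4) with $s=s_+=0$. This proves Theorem 1(a). ∎

We record one more property. There is a function $\mu\ge0$ such that, uniformly down to $t=0$,
$$\nabla b=\mu n+O(1),\qquad\nabla u=\mu\,n\otimes n+O(1). \tag{4.2}$$
In the first zone, $\partial_rU=\sqrt{2\kappa}\,\mathbf e/(2z)+O(1)$ and the tangential derivatives are bounded. In the fan, $\nabla U=t^{-1}\partial_\xi V\otimes\nabla x+O(1)$, with $\partial_\xi V=\mathbf e+O(t)$ and $\nabla x=n+O(t)$. In the third zone we take $\mu=0$.

## 5. Proof of Theorem 1(b)

Let $(R,\rho,u,\theta)$ be any admissible solution. Constants $C$ and $a>0$ below may depend on its bounds. Put
$$\phi=R-Dt,\qquad\varepsilon=w-u_J\ge0 .$$
Write $\nabla\phi$ for the Euclidean gradient of $\phi(t,y)$ on $\Gamma_t$. Its size is comparable to that of the gradient on $M$, and the surface measures of $\Gamma_t$ and $M$ are comparable.

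By (1.2), $\sigma'(w)$ is comparable to $\varepsilon$ on bounded ranges. Since $R_t=\sigma\sqrt{1+|\nabla\phi|^2}$, we get
$$0\le\phi_t\le C(\varepsilon^2+|\nabla\phi|^2),\qquad\phi\ge0. \tag{5.1}$$

Bars denote the solution of part (a). Extend it beyond its front, with $\bar s=0$, by
$$\bar b=b_J+\sqrt{r-Dt},\qquad\bar u=\big(u_J+\sqrt{r-Dt}\big)n\qquad(Dt\le r\le r_0). \tag{5.2}$$
The extension is not a solution, but it satisfies (4.2) with $\mu=\frac12(r-Dt)^{-1/2}$.

### 5.1 The relative entropy inequality

Let $\bar h=\gamma\bar\theta/(\gamma-1)$. Along the isentrope,
$$d\bar h=\bar c\,d\bar b,\qquad d\bar p=\bar\rho\,d\bar h,\qquad d\bar\rho=(\bar\rho/\bar c)\,d\bar b .$$
Put $v=u-\bar u$ and
$$\eta=E-\rho u\cdot\bar u+\rho\big(\tfrac12|\bar u|^2-\bar h\big)-\bar\theta\rho s+\bar p=\tfrac12\rho|v|^2+\eta_0 .$$
With $G(m)=e^m-1-m$, one has
$$\eta_0=\rho\bar\theta\Big[\tfrac1{\gamma-1}G\big(\log(\theta/\bar\theta)\big)+G\big(\log(\bar\rho/\rho)\big)\Big]. \tag{5.3}$$
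So $\eta_0$ is comparable to $(\rho-\bar\rho)^2+s^2$.

In the four lines of (1.4), use the test functions $\frac12|\bar u|^2-\bar h$, $\bar u$, $1$ and $\bar\theta$, with $\chi(s)=s$. This is justified by mollification: away from $t=0$ they are continuous, lie in $W^{1,1}$, and are smooth near the wall. A cutoff at $t=0$ leaves no contribution in the limit, since $|\Omega_t|=O(t)$. Adding the transport formula for $\int_{\Omega_t}\bar p$, we obtain
$$\int_{\Omega_t}\eta\le\int_0^t\Big(\int_{\Omega_{t'}}\mathcal Q+\int_{\Gamma_{t'}}\mathcal B\Big)dt', \tag{5.4}$$
where
$$\mathcal B=\sigma\Big[\rho_0\big(e_0+\tfrac12|\bar u|^2-\bar h-\bar\theta s_+\big)+\bar p\Big]-(\bar p-p_0)\,\bar u\cdot\nu$$
and, with $D_u=\partial_t+u\cdot\nabla$,
$$\mathcal Q=-\rho v\cdot D_u\bar u-\rho D_u\bar h-\rho sD_u\bar\theta+\bar\rho D_{\bar u}\bar h+(\bar p-p)\operatorname{div}\bar u .$$

Introduce the residuals
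$$\mathsf r_u=D_{\bar u}\bar u+\nabla\bar h,\qquad\mathsf r_\theta=D_{\bar u}\bar\theta+(\gamma-1)\bar\theta\operatorname{div}\bar u .$$
Substituting $D_u=D_{\bar u}+v\cdot\nabla$ gives
$$\mathcal Q=-\rho\,v\otimes v:\nabla\bar u-(\gamma-1)\eta_0\operatorname{div}\bar u-\rho s\,v\cdot\nabla\bar\theta-\rho v\cdot\mathsf r_u-\Big[\tfrac{\gamma}{\gamma-1}(\rho-\bar\rho)+\rho s\Big]\mathsf r_\theta. \tag{5.5}$$

### 5.2 The interior term

**Lemma 5.1.** $\displaystyle\int_{\Omega_t}\mathcal Q\le C\int_{\Omega_t}\eta+C\int_M\phi^{3/2}$.

*Proof.* Let $v_n=v\cdot n$ and $m=\frac{\gamma-1}\gamma s$. By (1.5), $m\ge0$. By (4.2), the first three terms of (5.5) add up to
$$-\mu\big[\rho v_n^2+(\gamma-1)\eta_0+\rho\bar c\,m\,v_n\big]+O(\eta).$$
Jensen's inequality in (5.3) gives $(\gamma-1)\eta_0\ge\rho\bar c^2G(m)\ge\frac12\rho\bar c^2m^2$. Also $|\bar c\,m\,v_n|\le\frac34(v_n^2+\frac12\bar c^2m^2)$. Hence these three terms are at most
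$$-\tfrac14\mu\big[\rho v_n^2+(\gamma-1)\eta_0\big]+C\eta .$$

The residuals vanish for $r<Dt$. For $r>Dt$, (5.2) gives $\mu(\bar u\cdot n+\bar c-D)=\frac{\gamma+1}4$, and therefore
$$\mathsf r_u=\tfrac{\gamma+1}4\,n,\qquad\mathsf r_\theta=\tfrac{(\gamma-1)\bar c}{\gamma}\Big(\tfrac{\gamma+1}4+\bar c\,(\bar u\cdot n)H\Big).$$
Both are bounded, and $\mathsf r_u$ is parallel to $n$. So the last two terms of (5.5) are at most
$$C\big(|v_n|+\eta_0^{1/2}\big)\le\tfrac14\mu\big[\rho v_n^2+(\gamma-1)\eta_0\big]+C/\mu .$$
Thus $\mathcal Q\le C\eta+C\sqrt{(r-Dt)_+}$. Integrate over $0<r<Dt+\phi$. ∎

### 5.3 The front term

**Lemma 5.2.** $\mathcal B\le-a\varepsilon^3+C\phi^{3/2}+C|\nabla\phi|^2$.

*Proof.* Put $\delta=\sqrt\phi$ and $\bar w=u_J+\delta$. On $\Gamma_t$ we have $\bar b=b_J+\delta$, $\bar u=\bar wn$ and $1-n\cdot\nu=O(|\nabla\phi|^2)$. Hence $\mathcal B=P(w,\delta)+O(|\nabla\phi|^2)$, where
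$$P(w,\delta)=\sigma(w)\Big[\rho_0\big(e_0+\tfrac12\bar w^2-\bar h-\bar\theta s_+(w)\big)+\bar p\Big]-(\bar p-p_0)\bar w .$$
The jump conditions (1.1) give $P(u_J,0)=0$.

*The line $w=u_J$.* Differentiation gives
$$\partial_\delta P(u_J,\delta)=\bar c\,\big[\bar\rho(D-\bar w)-\rho_0D\big]-\big[\bar p-p_0-\rho_0D\bar w\big].$$
Both brackets vanish at $\delta=0$ by (1.1). Their derivatives there are $\rho_J(D-u_J-c_J)/c_J$ and $\rho_Jc_J-\rho_0D$. These vanish because the CJ state is sonic. So $P(u_J,\delta)=O(\delta^3)$.

*The line $\delta=0$.* By (1.3) and $p_J-p_0=\rho_0Du_J$,
$$\frac d{dw}\,\frac{P(w,0)}{\sigma}=-\frac{\rho_0\theta_J\sigma'}{\sigma^2}\Big(\frac{\sigma w^2}{\theta_+}-\frac{Du_J^2}{\theta_J}\Big). \tag{5.6}$$
By (1.1),
$$\frac{\theta_+}{\sigma w^2}=\Big(1+\frac{p_0}{\rho_0\sigma w}\Big)\Big(\frac1w-\frac1\sigma\Big).$$
For $w\ge u_J$, both factors are positive and have negative derivatives. For the second factor, note that (1.2) gives $\sigma'\le\frac{\gamma+1}2$ and $\sigma>\frac{\gamma+1}2w$, so $\sigma'/\sigma^2<1/w^2$. The bracket in (5.6) is therefore at least $a\varepsilon$. Since $\sigma'$ is comparable to $\varepsilon$, integration gives $P(w,0)\le-a\varepsilon^3$.

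*The mixed term.* The function $P$ depends on $w$ only through $\sigma$ and $s_+$, whose derivatives are $O(\varepsilon)$. So $\partial_w\partial_\delta P=O(\varepsilon)$, and
$$P(w,\delta)=P(w,0)+P(u_J,\delta)+O(\varepsilon^2\delta).$$
Young's inequality finishes the proof, with a smaller $a$. ∎

### 5.4 Conclusion

By (5.1) and Young's inequality, with the constant $a$ of Lemma 5.2,
$$\frac d{dt}\int_M\phi^{3/2}\le\int_{\Gamma_t}a\varepsilon^3+C\int_M\big(\phi^{3/2}+|\nabla\phi|^2\big). \tag{5.7}$$
The Gagliardo–Nirenberg inequality [17] on the closed manifold $M$ gives
$$\|\nabla\phi\|_{L^2}\le C\,\|\phi\|_{L^{3/2}}^{3/4}\,\|\phi\|_{C^4}^{1/4}.$$
Hence $\int_M|\nabla\phi|^2\le C\int_M\phi^{3/2}$. This is the only use of the $C^4$ bound on the front.

Set
$$\mathcal E(t)=\int_{\Omega_t}\eta+\int_M\phi^{3/2}.$$
Add the time integral of (5.7) to (5.4) and use the two lemmas. The terms in $\varepsilon^3$ cancel, leaving $\mathcal E(t)\le C\int_0^t\mathcal E$ for almost every $t$. Gronwall's lemma gives $\mathcal E=0$. So $R=Dt$, and the two flows agree almost everywhere. ∎

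## 6. Proof of Theorem 2

Let $\chi(t,y)\ge0$ be smooth and compactly supported in the open set where $R=Dt$. For small $\delta>0$, put
$$\varphi=\chi\,\Big(1-\frac{Dt-r}{\delta}\Big)_+,\qquad\langle f\rangle=\frac1\delta\iint_{0<Dt-r<\delta}\chi f .$$
In this strip, $\varphi_t=-D\chi/\delta+O(1)$ and $\nabla\varphi=\chi n/\delta+O(1)$.

For a function $f$ of the state, let $[f]$ be its value on the solution minus its value on the field $(\rho_J,u_Jn,\theta_J)$. Write $u_n=u\cdot n$. Let $I_\delta$ be the integral of $|[\rho]|+|[u]|+|[\theta]|$ over the part of the strip where $(t,y)\in\operatorname{supp}\chi$. Clearly $I_\delta=O(\delta)$.

The field $(\rho_J,u_Jn,\theta_J)$ has the same fluxes through the front as the solution. Its mass, momentum and energy fluxes have divergences $\rho_Ju_JH$, $\rho_Ju_J^2Hn$ and $(E_J+p_J)u_JH$. Test (1.4) with $\varphi$ and $\Psi=\varphi n$, and subtract the corresponding identities for this field. We obtain
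$$\big\langle[\rho(u_n-D)]\big\rangle=\rho_Ju_J\iint\varphi H+O(I_\delta), \tag{6.1}$$
$$\big\langle[\rho u_n(u_n-D)+p]\big\rangle=\rho_Ju_J^2\iint\varphi H+O(I_\delta), \tag{6.2}$$
$$\big\langle[E(u_n-D)+pu_n]\big\rangle=O(\delta). \tag{6.3}$$

Add $(c_J-u_J)$ times (6.1) to (6.2). Since $(u_n-D)(u_n+c_J-u_J)=(u_n-u_J)^2-c_J^2$, the result is
$$\langle\Xi\rangle=\rho_Ju_Jc_J\iint\varphi H+O(I_\delta),\qquad\Xi=\rho(u_n-u_J)^2+p-p_J-c_J^2(\rho-\rho_J). \tag{6.4}$$
We have $p=p_J(\rho/\rho_J)^\gamma e^{(\gamma-1)s}$ and $s\ge0$. The strict convexity of $\rho^\gamma$ therefore gives, for some $a>0$,
$$\Xi\ge a\big((u_n-u_J)^2+(\rho-\rho_J)^2+s\big)\ge0 .$$

By (6.4), $\langle\Xi\rangle=O(\delta)$. The quantity averaged in (6.3) equals
$$-\tfrac12\rho_Jc_J\,|u-u_nn|^2+O(\Xi^{1/2}),$$
so $\langle|u-u_nn|^2\rangle\to0$ as well. These conclusions hold for every cutoff. Applying them to a cutoff equal to $1$ on $\operatorname{supp}\chi$ yields $I_\delta=o(\delta)$.

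Returning to (6.4), we find
$$0\le\langle\Xi\rangle=\frac\delta2\,\rho_Ju_Jc_J\int\!\!\int_{\Gamma_t}\chi H+o(\delta).$$
Divide by $\delta$ and let $\delta\to0$. Since $\chi\ge0$ is arbitrary, $H\ge0$ on this part of the front.

Finally, suppose $H(y_0)<0$ and $\sigma=D$ near $(0,y_0)$. Then $R$ solves $R_t=D\sqrt{1+|\nabla R|^2}$ there, with zero initial data. Local uniqueness of $C^1$ solutions of this Hamilton–Jacobi equation gives $R=Dt$ in a smaller neighbourhood. This contradicts what we have just proved. ∎
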